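# Exact density profiles in the raise and peel model with and without a wall. Physics and percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the scaling limits of the stationary density profiles of the raise and peel model, for both parities of the size and for a wall with any boundary rate. The limits hold site by site, and all amplitudes are exact. This proves the scaling forms for contact points, defects and the first cluster that Alcaraz, Pyatov and Rittenberg inferred from simulations. It also gives closed forms for scaling functions they left undetermined and corrects two of their estimates. The derivation uses a mapping to critical bond percolation, the recent theorem on its conformal invariance, and two exact product formulas.

## 1. Introduction

The raise and peel model (RPM) [2,3] describes an interface that grows by local adsorption and recedes by nonlocal desorption. When the two rates are equal, its Hamiltonian is a sum of Temperley–Lieb generators. Adding a boundary generator with rate $a$ gives the model with a wall (RPMW).

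Alcaraz, Pyatov and Rittenberg [1] simulated the stationary densities of contact points and defects, and the law of the first cluster. They found profiles of conformal form, apparently independent of $a>0$. The profiles were not derived, several amplitudes and scaling functions were known only numerically, and the exponents $1/3$ and $1$ seemed incompatible with the Kac table.

Some relevant results have appeared since. The partial sums of stationary weights used in [1] were computed in [5]. Boundary field theory was applied to link patterns in [6,7] and to continuum crossing densities in [11]. Ikhlef and Ponsaing [8] found an exact boundary passage probability for a strip. Zhou [9] completed their proof and deduced the half-plane one-arm probability up to constants. Most recently, Cardy's formula and convergence to the conformal loop ensemble $\mathrm{CLE}_6$ were obtained for bond percolation on the square lattice [10]. Our results depend on [9] and [10], which are preprints. Section 5 states what we take from them.

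Conformal invariance controls macroscopic crossings, whereas the profiles are vanishing probabilities at a single site. We therefore need local limit theorems and exact lattice normalizations. We must also treat the wall, whose isotropic percolation weights are probabilities only for $a\le3/2$.

The physical part of the paper comes first. Section 2 defines the observables, Section 3 states the results, and Section 4 compares them with [1]. The mathematical part starts in Section 5 with the percolation representation. Section 6 passes from crossings to single sites. Section 7 derives the profiles for $a\le3/2$, and Section 8 treats larger rates and average values. Appendix A evaluates two products.

## 2. Raise and peel models and their observables

We use link patterns on sites $1,\dots,L$, where site $x$ is the link $(x-1,x)$. Each site is either an end of an arc or a *defect*. Arcs do not cross or cover defects. The height $h_x$, $0\le x\le L$, is the number of arcs over $x$ plus the number of defects to its right.

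The generator $e_i$, $1\le i<L$, joins sites $i,i+1$ and connects their former partners. If one of the two sites was a defect, the partner of the other becomes a defect. If both were defects, they annihilate. The generator $e_0$ cuts the arc at site 1, if there is one, into two defects. The Hamiltonian is
$$H=a(1-e_0)+\sum_{i=1}^{L-1}(1-e_i).\tag{2.1}$$
The RPMW has $a>0$. The RPM has $a=0$ and $L\bmod2$ defects. In each case the stationary state is unique [1].

We call the RPM with $L$ even the *symmetric* case, and all other cases *asymmetric*. A *contact point* is a zero of $h$, and necessarily has $x\equiv L\pmod 2$. The end $X$ of the first cluster is the smallest contact point, excluding $0$ in the symmetric case. The number of clusters $k$ is the number of positive contact points. The profiles are
$$N_L^{(a)}(x)=P(h_x=0),\qquad D_L^{(a)}(x)=P(\text{site }x\text{ is a defect}),\qquad F_L^{(a)}(x)=P(X=x).$$

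## 3. Exact results

Fix $a\ge0$ and put $t=x/L$. We write $f\simeq g$ if $f/g\to1$ as $L\to\infty$, uniformly for $t$ in compact subsets of $(0,1)$. In Theorems 1 and 3, $x\equiv L\pmod2$.

**Theorem 1 (contact points).** *With $\beta=2\pi/\Gamma(1/3)^2$,*
$$N_L^{(a)}(x)\simeq\begin{cases}\beta\left[\dfrac{2}{L\sin\pi t}\right]^{1/3}&\text{(symmetric)},\\[3mm] \beta\left[\dfrac{1-\cos\pi t}{L\sin\pi t}\right]^{1/3}&\text{(asymmetric)}.\end{cases}\tag{3.1}$$

**Theorem 2 (defects).** *Let $a>0$ and $y=\cos^2(\pi t/2)$. Then $D_L^{(a)}(x)\simeq G(y)/(L\sin\pi t)$, where*
$$G(y)=\begin{cases}\sqrt3\,y,&x\not\equiv L\pmod 2,\\ \sqrt3\,y\left[1+(1-y)\,{}_2F_1(1,\tfrac43;\tfrac53;1-y)\right],&x\equiv L\pmod2.\end{cases}\tag{3.2}$$

**Theorem 3 (first cluster).**
$$F_L^{(a)}(x)\simeq\begin{cases}\dfrac{2\pi}{\Gamma(1/3)}\,\dfrac{1}{[L\sin(\pi t/2)]^{5/3}\,[\cos(\pi t/2)]^{1/3}}&\text{(symmetric)},\\[4mm] \dfrac{2\sqrt\pi\,\Gamma(5/6)}{\Gamma(1/3)}\,\dfrac1{L(\sin\pi t)^{1/3}}&\text{(asymmetric)}.\end{cases}\tag{3.3}$$

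**Corollary.** *In the symmetric case,*
$$\langle k\rangle\simeq\frac{L^{2/3}}{\Gamma(2/3)},\qquad \langle X\rangle\simeq\frac{6\,L^{1/3}}{\Gamma(1/3)}.\tag{3.4}$$
*In the asymmetric case,*
$$\langle k\rangle\simeq\frac{\Gamma(2/3)}{\Gamma(1/3)}L^{2/3},\qquad\text{and for }a>0,\quad \langle h_0\rangle\simeq\frac{\sqrt3}{\pi}\ln L.\tag{3.5}$$

## 4. Density profiles in the stationary states

**1) Contact points.** The values $\beta=0.87550\ldots$ and $\Gamma(2/3)/\Gamma(1/3)=0.50547\ldots$ agree with the estimates $0.8757(8)$ and $0.5056(3)$ of [1]. The symmetric amplitude $0.753149$ quoted there is $(2/\pi)^{1/3}\beta$, so it belongs with the normalization $(L/\pi)\sin\pi t$. Once this is taken into account, the two profiles in (3.1) agree near the right end.

The coefficient $1/\Gamma(2/3)$ in (3.4) is the one predicted by de Gier's cluster formula [4,1]. We do not use that formula, so the agreement is an independent check.

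**2) Defects.** One sublattice has a profile linear in $y$, and the other has a hypergeometric correction. This accounts for the two different curves seen in [1]. Their common value at the wall is $\sqrt3$, in place of the estimate $1.75$. Accordingly, the coefficient of $\ln L$ in $\langle h_0\rangle$ is $0.5513\ldots$ and not $0.577$.

**3) First cluster.** The second line of (3.3) is the law proposed in [1]. It turns out to be the derivative of Cardy's formula. The first line is the function that was only plotted there. It gives a mean size $2.2397\ldots L^{1/3}$, in place of $3.3L^{1/3}$.

The stationary state lives on the *boundary* of space-time. Its scaling dimensions are therefore single Kac weights $\Delta_{p,q}=((3p-2q)^2-1)/24$, and not twice these weights as assumed in [1]. A contact point is a one-arm event, with $\Delta_{1,3}=1/3$. A defect is a two-arm event, with $\Delta_{1,4}=1$. The exponent $5/3$ combines two arms at $x$ with one arm at a right-angled corner.

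## 5. The models with and without a wall as a percolation problem

### 5.1 The half-strip

Colour $(i,j)\in\mathbb Z^2$ black if $i+j$ is even, and white otherwise. In each unit square, or *tile*, draw one of the two diagonals, independently with probability $1/2$. The black diagonals form critical bond percolation on a square lattice, and the white ones form its dual. Two quarter circles in each tile join the midpoints of its sides and avoid the diagonal. They assemble into *strands* separating black from white.

Let $S=[0,L]\times[0,\infty)$, with left side $W$ and right side $R$. We write $x$ for the bottom vertex $(x,0)$. The strand of site $x$ starts between $x-1$ and $x$. Close the strands on the sides by half-circles around $(0,2m-1)$ and $(L,2m-1)$, $m\ge1$.

For $0\le a\le3/2$, mark each white vertex of $W$ independently with probability
$$p=\frac{3a}{a+3},$$
and cut the half-circle around each marked vertex. Let $W^*$ be the set of marked vertices. A site is a defect if its strand is infinite or ends at a cut.

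**Proposition 1.** *For $0\le a\le3/2$, the resulting link pattern has the stationary law of (2.1).*

*Proof.* Put
$$\rho(u)=\frac{\sin u}{\sin(u+\pi/3)},\qquad p(u)=\frac{\sqrt3\sin2u}{\frac3{2a}-\frac12-\cos(2u+2\pi/3)},$$
with $p(u)=0$ if $a=0$. The operators $\check R_i(u)=1+\rho(u)(e_i-1)$ satisfy the Yang–Baxter equation. The operator $1+p(u)(e_0-1)$ is the standard solution $\check R_0(u+v)\check R_0(u-v)$ of the reflection equation, with $\cos2v=\frac3{2a}-\frac12$. Hence the double-row transfer matrices $T(u)$, with tile weights $\rho(u),1-\rho(u)$ and cut weight $p(u)$, commute [12].

We have $T(0)=1$, and each bulk generator arises in two ways by flipping one tile. Therefore
$$T'(0)=2\rho'(0)\sum_{i\ge1}(e_i-1)+p'(0)(e_0-1)=-\tfrac4{\sqrt3}H.$$
Since $\rho(\pi/6)=1/2$ and $p(\pi/6)=p$, the stochastic matrix $T(\pi/6)$ adds one double row of our model. It commutes with $H$, so it fixes the stationary law.

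Insert a stationary pattern at height $2m$ and let $m\to\infty$. Almost surely some double row joins all the pairs $(1,2),(3,4),\dots$ at its bottom. The pattern at height zero is then independent of everything above that row. ∎

### 5.2 The observables

Write $A\leftrightarrow A'$ if a path of diagonals in $S$ joins $A$ to $A'$. We use planar duality in the following form. Split the boundary into four consecutive arcs. Either a given colour joins the first and third, or the other colour joins the second and fourth, but not both.

The half-circles wire together the black vertices of $W$. They also wire together the vertices of $R$ that have the colour of $L$. Each region cut out by the strands contains one wired cluster, and two regions share at most one strand. For $a=0$ this gives:

* A vertex $x\equiv L$ is a contact point iff $x\leftrightarrow W\cup R$ for $L$ even, and iff $x\leftrightarrow R$ for $L$ odd.
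* For $L$ odd and $x$ odd, $X=x$ iff $x-1\leftrightarrow W$ and $x\leftrightarrow R$.
* For $L$ even, $X-1$ is the rightmost bottom vertex joined to $1$.

For $a>0$, a strand is cut exactly when it separates the wired black cluster of $W$ from a wired white cluster containing a mark. Paths of different colours cannot cross. Hence site $x$ is a defect iff
$$\begin{cases}x-1\leftrightarrow W\text{ and }x\leftrightarrow W,&x\not\equiv L,\\ x-1\leftrightarrow W\text{ and }x\leftrightarrow W\cup R,&x\equiv L,\end{cases}\tag{5.1}$$
where $W$ is replaced by $W^*$ for whichever of the two vertices is white.

For $L$ odd, only the infinite strand and the arcs to its left can be cut. The contact points and $X$ thus do not depend on $a$, as already shown in [1].

For $L$ even and $a>0$, an even vertex $x$ is a contact point whenever $x\leftrightarrow R$. If it is a contact point and $x\not\leftrightarrow R$, then $x\leftrightarrow W$. By duality, the following event then occurs:
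$$\mathcal E_x=\{\text{a white path joins }(x,L]\text{ to }W,\text{ but none joins it to }W^*\}.\tag{5.2}$$
Finally, $X=x>0$ iff $x$ is a contact point and site $x$ is a defect.

### 5.3 Results taken from the literature

We use the Russo–Seymour–Welsh (RSW) estimates and the Harris and van den Berg–Kesten–Reimer inequalities [13]. In particular, a path crosses an annulus with radii $r<r'$ with probability at most $C(r/r')^c$.

Two disjoint boundary arcs of a domain have *cross-ratio* $\eta$ if a conformal map onto the upper half-plane sends them to $(0,\eta)$ and $(1,\infty)$. We take two statements from [10, §1], both as the mesh tends to zero.

**(i)** In a Jordan domain, the probability that a given colour joins two arcs with cross-ratio $\eta$ tends to Cardy's function
$$\Pi(\eta)=\frac{\Gamma(2/3)}{\Gamma(1/3)^2}\int_0^\eta[s(1-s)]^{-2/3}\,ds.$$

**(ii)** The loops in the plane converge in law to nested whole-plane $\mathrm{CLE}_6$. Two collections are $\varepsilon$-close if their loops of spherical diameter above $\varepsilon$ can be matched within uniform distance $\varepsilon$.

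Boundary conventions in (i) do not matter, because crossings are monotone in the marked domain and $\Pi$ is continuous. Cutting a strip at a distance $KL$ changes crossing probabilities by $O(e^{-cK})$. Thus (i) and the next proposition apply to our unbounded strips.

**Proposition 2.** *In a polygon, the probability that both colours join two arcs with cross-ratio $\eta$ tends to*
$$\Omega(\eta)=\frac{\sqrt3}{2\pi}\,\eta\;{}_3F_2(1,1,\tfrac43;\tfrac53,2;\eta).$$

*Proof.* The event says that black crosses in the given direction but not in the transverse one. On the triangular lattice its limit is $\Omega(\eta)$, by Watts' formula [14]. On either lattice, it also says that a piece of a loop joins the two arcs inside the polygon, up to a boundary shift of one lattice spacing.

The loops of the triangular lattice have the same limit as in (ii) [15]. We may therefore couple the two collections to be close with high probability. If a curve crosses a slightly longer and narrower domain, every close enough curve crosses the given one. If it crosses the given domain, every close enough curve crosses a slightly shorter and wider one. Continuity of $\Omega$ completes the proof. ∎

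Two exact probabilities fix the amplitudes. Let $L=2m+1$. Let $\hat p_L$ be the probability that $(0,1)$ is joined to the opposite side of the doubly infinite strip $[0,L]\times\mathbb R$. Let $r_L=P(1\leftrightarrow R)$ in $S$. The formulas of [8,9] and [5] give (Appendix A)
$$\hat p_L=\frac34\left[\frac{(7/6)_m}{(4/3)_m}\right]^2\simeq\beta L^{-1/3},\qquad r_L=\frac{(1/2)_m(5/3)_m}{(5/6)_m(2)_m}\simeq\frac{3L^{-2/3}}{\Gamma(1/3)}.\tag{5.3}$$

## 6. From crossing probabilities to single sites

Fix $\delta>0$ and let $3\delta L\le x\le(1-3\delta)L$. Constants may depend on $\delta$. Put $B=[x-\delta L,x+\delta L]\times[0,\delta L]$. For a box, $\partial$ denotes the part of its boundary inside $S$. We write $P_B$ for probability conditioned on the tiles of $B$. All bounds on $P_B$ are uniform in those tiles.

Let $A_x$ be the event that both $x-1$ and $x$ are joined to $\partial B$. Then
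$$P(A_x)\le C/L.\tag{6.1}$$
Indeed, on $A_x$ the strand of site $x$ reaches $\partial B$. Among the sites of an interval of length $\delta L/4$, those with this property give distinct strands crossing a half-annulus of fixed shape. Their mean number is bounded, by RSW and the BK inequality. Translation invariance gives (6.1).

### 6.1 Moving the sides and removing the marks

The next proof is the lowest-crossing argument of [16], carried out with $B$ frozen.

**Proposition 3.** *Let $0<\varepsilon\le\delta$. Let $Z$ consist of the vertices of one colour in a bottom interval at distance at least $\varepsilon L$ from $W$. Move $W$ to the left by $s\ge1$, obtaining a strip $\tilde S$ with side $\tilde W$. Then*
$$P_B(Z\leftrightarrow W\text{ in }S,\ Z\not\leftrightarrow\tilde W\text{ in }\tilde S)\le C(s/\varepsilon L)^c.$$
*The mirror statement holds for $R$.*

*Proof.* Condition on the lowest path $\gamma$ from $Z$ to $W$. This involves only the tiles on and below $\gamma$. Resample those tiles, and consider dyadic half-annuli centred on $\tilde W$ at the height where $\gamma$ ends, with radii between $2s$ and $\varepsilon L/2$.

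These half-annuli avoid $B$ and $Z$. With probability at least $1-C(s/\varepsilon L)^c$, one of them contains a half-circuit of the colour of $Z$. Follow it from its upper end. It meets $\gamma$ before it uses a resampled tile or leaves $\tilde S$. This initial part belongs to the original configuration and joins $\gamma$ to $\tilde W$. ∎

**Proposition 4.** *If $p>0$ and $Z$ as above is white, then $P_B(Z\leftrightarrow W,\ Z\not\leftrightarrow W^*)\to0$.*

*Proof.* Let $n$ be the number of vertices of $W$ joined to $Z$. The case $n>K$ contributes at most $(1-p)^K$.

If $1\le n\le K$, then with conditional probability at least $4^{-K}$ no tile to the left of $W$ attaches a white diagonal to these vertices. The event of Proposition 3 then occurs with $s=1$. This case therefore contributes at most $4^KC(\varepsilon L)^{-c}$. Let $L\to\infty$ and then $K\to\infty$. ∎

### 6.2 Two arms

**Proposition 5.** *Fix $0<\varepsilon\le\delta$. Let $E_x\subset A_x$ be a fixed Boolean combination of the events $z\leftrightarrow J$, with $z\in\{x-1,x\}$ and $J\in\{W,R,[0,\varepsilon L]\}$. Then, for shifts $s$ of either parity,*
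$$L\,|P(E_{x+s})-P(E_x)|\to0\qquad\text{as }L\to\infty,\ s/L\to0.\tag{6.2}$$

*Proof.* Translate $E_{x+s}$ back by $s$. An odd shift exchanges the colours but preserves the measure. We are now comparing two events at $x$, both contained in $A_x$, whose sides and marked point $\varepsilon L$ differ by $s$. By (6.1), it suffices to show that each event $z\leftrightarrow J$ changes with $P_B$-probability $o(1)$. We move one object at a time.

For $J=W$, moving $W$ is covered by Proposition 3. To move $R$, use duality: $z\not\leftrightarrow W$ iff the other colour joins $[0,z)$ to $(z,L]\cup R$. This crossing changes only on the mirror event of Proposition 3, with $Z$ in $[0,z)$. The case $J=R$ is symmetric.

For $J=[0,\varepsilon L]$, the dual crossing joins $[\varepsilon L,z)$ to $(z,L]\cup R\cup W$. Proposition 3 again handles both sides. Moving the point $\varepsilon L$ matters only if a path crosses an annulus around it with radii of order $|s|$ and $\varepsilon L$. ∎

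Suppose that $\sum_{x>tL}P(E_x)$ tends to a $C^1$ function $g(t)$. Averaging over short intervals and using (6.2) gives $LP(E_x)\to-g'(t)$. If the sum runs over one parity of $x$ only, the limit is $-2g'(t)$.

### 6.3 One arm

We consider two situations, with $\varepsilon\ll\delta$:

* *flat:* $z=x$, $Q=B$ and $I=[x-\varepsilon L,x+\varepsilon L]$;
* *corner:* $z=1$, $Q=[0,\delta L]^2$ and $I=[0,\varepsilon L]$.

All paths have the colour of $z$. Put $\theta=P(z\leftrightarrow\partial Q)$ and $\theta_I=P(I\leftrightarrow\partial Q)$. The coupling below is of the kind introduced in [17].

**Proposition 6.** *For every boundary arc $J$ outside $Q$,*
$$\left|\frac{P(z\leftrightarrow J)}{\theta}-\frac{P(I\leftrightarrow J)}{\theta_I}\right|\le C\varepsilon^c.\tag{6.3}$$
*In the corner situation, let $E_x$ and $E'_x$ be the events that $x-1$ is the rightmost bottom vertex joined to $1$ and to $I$, respectively. Then*
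$$\left|\frac{P(E_x)}{\theta}-\frac{P(E'_x)}{\theta_I}\right|\le\frac{C\varepsilon^c}{L}.\tag{6.4}$$

*Proof.* We sample three configurations in $Q$: an unconditioned one $\omega$, one conditioned on $z\leftrightarrow\partial Q$, and one conditioned on $I\leftrightarrow\partial Q$. Reveal the tiles one at a time, using common uniform variables. By Harris' inequality, every diagonal of the colour of $z$ in $\omega$ is present in the other two configurations.

Start with the box of radius $\varepsilon L$. Explore outwards until the innermost half-circuit $\gamma$ of $\omega$ around this box is found, and reveal everything inside $\gamma$. In the corner situation use a quarter-circuit. The search fails with probability at most $C\varepsilon^c$.

If it succeeds, $\gamma$ is present in both conditioned configurations. For each of them, the only remaining condition is $\gamma\leftrightarrow\partial Q$. We may therefore take them equal outside $\gamma$. The same vertices outside $Q$ are then joined to $z$ in the first and to $I$ in the second. In all cases we use the same independent tiles outside $Q$. This proves (6.3).

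By duality, both $E_x$ and $E'_x$ imply $x\leftrightarrow W\cup R$, and hence $A_x$. Since $B$ and $Q$ are disjoint, $A_x$ is independent of the failure of the search. Now (6.1) gives (6.4). ∎

Let $\eta_\varepsilon$ be the cross-ratio of $I$ and $J$. Apply (i) to both $P(I\leftrightarrow J)$ and $\theta_I$. The two cross-ratios are asymptotically proportional to $\varepsilon$ in the flat situation, and to $\varepsilon^2$ at the corner. Also $\Pi(\eta)\sim\text{const}\cdot\eta^{1/3}$. Letting $L\to\infty$ and then $\varepsilon\to0$ in (6.3) shows that $P(z\leftrightarrow J)/\theta$ has a positive finite limit.

The quantity $\theta$ depends only on the size of $Q$ and on the situation. It cancels when we compare two points of the same kind, in strips of widths $L+O(1)$:
$$\frac{P(z\leftrightarrow J)}{P(z'\leftrightarrow J')}\longrightarrow\lim_{\varepsilon\to0}\left(\frac{\eta_\varepsilon}{\eta'_\varepsilon}\right)^{1/3}.\tag{6.5}$$
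After a rotation by $90^\circ$, the flat situation includes the event defining $\hat p_L$. By (5.3), $\theta$ is therefore of order $L^{-1/3}$ in the flat situation and $L^{-2/3}$ at the corner.

## 7. The profiles for $0\le a\le3/2$

We argue along an arbitrary sequence with $x/L\to t\in(0,1)$, which gives the stated uniformity. The map $w\mapsto\sin^2(\pi w/2L)$ sends $S$ onto the upper half-plane. It sends $W$ to $(-\infty,0)$, $R$ to $(1,\infty)$, and $x$ to
$$\sigma=\sin^2(\pi t/2)=1-y,\qquad \frac{d\sigma}{dt}=\frac\pi2\sin\pi t.$$

### 7.1 Contact points

For the targets $W\cup R$ and $R$, the limit of $\eta_\varepsilon/2\varepsilon$ is, respectively,
$$\frac{d\sigma/dt}{\sigma(1-\sigma)}=\frac{2\pi}{\sin\pi t}\qquad\text{and}\qquad\frac{d\sigma/dt}{1-\sigma}=\pi\,\frac{1-\cos\pi t}{\sin\pi t}.$$
For the opposite side of the doubly infinite strip, the exponential map gives the value $\pi$. Equations (6.5) and (5.3) now give the two expressions in (3.1) for $P(x\leftrightarrow W\cup R)$ and $P(x\leftrightarrow R)$.

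By Section 5.2, only the case of $L$ even and $a>0$ remains. There, Proposition 4 gives
$$0\le N_L^{(a)}(x)-P(x\leftrightarrow R)\le\theta\,\max P_B(\mathcal E_x)=o(L^{-1/3}).$$
This proves Theorem 1 in the present range.

### 7.2 Defects

For $x$ of either parity, define
$$U_x=\{x-1\leftrightarrow W,\ x\leftrightarrow W\},\qquad V_x=\{x-1\leftrightarrow W,\ x\leftrightarrow R,\ x\not\leftrightarrow W\}.$$
By (5.1), (6.1) and Proposition 4,
$$D_L^{(a)}(x)=P(U_x)+\mathbf 1_{x\equiv L}\,P(V_x)+o(1/L).\tag{7.1}$$

Let $M$ count the sites of a bottom interval $I$ at which $U_x$ holds. For $j\ge1$, we have $M\ge j$ iff $j+1$ paths of alternating colours join $I$ to $W$. Such paths use distinct tiles. If $q$ is the probability that some colour joins $I$ to $W$, Reimer's inequality gives $P(M\ge j+1)\le qP(M\ge j)$. Hence
$$P(M\ge1)\le\langle M\rangle\le\frac{P(M\ge1)}{1-q}.\tag{7.2}$$

Take $I=[tL,(t+\varepsilon)L]$. Its cross-ratio with $W$ is $\eta=\pi\varepsilon\cot(\pi t/2)+O(\varepsilon^2)$. By Proposition 2, $P(M\ge1)\to\Omega(\eta)$, and by (i), $\limsup q\le2\Pi(\eta)$. Divide (7.2) by $\varepsilon$, use (6.2), and let $\varepsilon\to0$. This gives
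$$LP(U_x)\to\Omega'(0)\,\pi\cot\frac{\pi t}2=\frac{\sqrt3\,y}{\sin\pi t}.\tag{7.3}$$

By duality, $V_x$ says that $x-1$ is the rightmost bottom vertex, of either colour, joined to $W$. Thus $\sum_{x>tL}P(V_x)$ equals, up to $o(1)$, the probability that some colour joins $[tL,L]$ to $W$. The complementary event is that both colours join $[0,tL]$ to $R$, and these arcs have cross-ratio $\sigma$. The sum therefore tends to $1-\Omega(\sigma)$.

Since $\Omega'(\sigma)=\frac{\sqrt3}{2\pi}\,{}_2F_1(1,\frac43;\frac53;\sigma)$, Proposition 5 yields
$$LP(V_x)\to\frac{\sqrt3}4\sin(\pi t)\;{}_2F_1(1,\tfrac43;\tfrac53;1-y).\tag{7.4}$$
Equations (7.1), (7.3) and (7.4), with $\sin^2\pi t=4y(1-y)$, prove Theorem 2 in the present range.

### 7.3 The first cluster

**a) Asymmetric case.** The event $\{x-1\leftrightarrow W,\ x\leftrightarrow R\}$ says that $x-1$ is the rightmost bottom vertex of its colour joined to $W$. The sum of its probabilities over $x>tL$ with $x\equiv L$ tends to $\Pi(y)$. By Proposition 5, $L$ times its probability tends to
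$$-2\frac{d}{dt}\Pi(y)=\frac{2^{4/3}\pi\,\Gamma(2/3)}{\Gamma(1/3)^2}(\sin\pi t)^{-1/3}.$$
By the duplication formula, this is the expression in (3.3).

For $L$ odd the event is exactly $\{X=x\}$. For $L$ even and $a>0$, the two events differ only when $A_x$ occurs together with either $\mathcal E_x$ or $\{x-1\leftrightarrow W,\ x-1\not\leftrightarrow W^*\}$. This has probability $o(1/L)$, by (6.1) and Proposition 4.

**b) Symmetric case.** Use the corner situation and put $\epsilon=\sin^2(\pi\varepsilon/2)$. The cross-ratio of $I$ with $R$ is $\epsilon$. Its cross-ratio with $[x,L]$ is
$$\eta_\varepsilon(t)=\frac{\epsilon}{1-\epsilon}\cot^2\frac{\pi t}2.$$
Comparing with the strip of odd width $L+1$ in (6.5), we obtain
$$P(X>x)\simeq r_{L+1}\cot^{2/3}(\pi t/2).\tag{7.5}$$

For the local statement, note that $E_x=\{X=x\}$ and $E'_x=\{x-1\leftrightarrow I,\ x\leftrightarrow W\cup R\}$. The sum of $P(E'_x)$ over even $x>tL$ tends to $\Pi(\eta_\varepsilon(t))$. Proposition 5 gives $LP(E'_x)\to-2\partial_t\Pi(\eta_\varepsilon(t))$.

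Now use (6.4), and (6.3) with $J=R$ in the strip of width $L+1$. Since $r_{L+1}/\theta$ has a positive limit,
$$\frac{L\,F_L^{(0)}(x)}{r_{L+1}}\to\lim_{\varepsilon\to0}\frac{-2\,\partial_t\Pi(\eta_\varepsilon(t))}{\Pi(\epsilon)}=-2\frac d{dt}\cot^{2/3}\frac{\pi t}2=\frac{2\pi/3}{\sin^{5/3}\frac{\pi t}2\,\cos^{1/3}\frac{\pi t}2}.$$
With (5.3), this proves Theorem 3 in the present range.

## 8. Large boundary rates and average values

### 8.1 The case $a>3/2$

Here $p>1$, so we return to continuous time. Attach a Poisson clock to each $e_i$, $i\ge1$, and follow the strands backwards in time. They define the stationary pattern of the RPM. The wall adds an independent clock of rate $a$, which cuts the strand occupying site 1.

Let $\ell_x$ be the total time that the strand through site $x$ spends at site 1. Given the bulk clocks, this strand is cut with probability $1-e^{-a\ell_x}$, independently of the other strands. Let $\lambda_x$ be the sum of these times over the strands with an end to the right of $x$. Let $C_x$ be the event that $x$ is a contact point of the RPM. Then
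$$D_L^{(a)}(x)=\langle1-e^{-a\ell_x}\rangle,\qquad N_L^{(a)}(x)=\langle\mathbf 1_{C_x}e^{-a\lambda_x}\rangle,$$
$$F_L^{(a)}(x)=\Phi(a,a),\qquad\Phi(b,a)=\langle\mathbf 1_{C_x}(1-e^{-b\ell_x})e^{-a\lambda_x}\rangle .$$

Thus $D$ is concave and nondecreasing in $a$, while $N$ and $\Phi(1,\cdot)$ are convex and nonincreasing. Any function $f$ of either type satisfies
$$|f(a)-f(1)|\le2(a-1)\,|f(3/2)-f(1)|,\qquad a\ge3/2.\tag{8.1}$$
Section 7 gives the same asymptotics at $a=1$ and $a=3/2$. Hence (8.1) extends Theorems 1 and 2 to all $a$.

It follows that, for every $a\ge1$,
$$|\Phi(a,a)-\Phi(1,a)|\le D_L^{(a)}(x)-D_L^{(1)}(x)=o(1/L).$$
In particular $\Phi(1,3/2)-\Phi(1,1)=o(1/L)$. Applying (8.1) to $\Phi(1,\cdot)$ extends Theorem 3.

### 8.2 Proof of the Corollary

The orders of $\theta$ found in Section 6.3 give
$$N_L^{(a)}(x)\le N_L^{(0)}(x)\le C\min(x,L-x)^{-1/3},$$
and $P(X>x)\le Cx^{-2/3}$ in the symmetric case. We may therefore sum (3.1) over one parity of $x$, and (7.5) over all $x$, by dominated convergence. The integrals needed are
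$$\int_0^1(\sin\pi t)^{-1/3}dt=\frac{\Gamma(1/3)}{\sqrt\pi\,\Gamma(5/6)},\qquad\int_0^1\tan^s\frac{\pi t}2\,dt=\frac1{\cos(\pi s/2)}\quad(|s|<1).$$
They give the stated values of $\langle k\rangle$ and $\langle X\rangle$.

It remains to estimate $\langle h_0\rangle=\sum_xD_L^{(a)}(x)$. By (8.1) we may assume $a\le3/2$. Fix a large $K$. The sites $x>L/K$ carry at most $M+1$ defects, where $M$ refers to $I=[L/K,L]$. By (7.2) and RSW, their contribution is bounded in $L$.

For $x\le L/K$, choose $L'\le L$ with $L'\equiv L$ and $L'=Kx+O(1)$. The events (5.1) in the two strips both require two arms from $x$ to distance $x/2$. They coincide unless, independently, a path joins $[0,2x]^2$ to distance $L'$. Hence
$$|D_L^{(a)}(x)-D_{L'}^{(a)}(x)|\le CK^{-c}/x.$$
By Theorem 2, $xD_{L'}^{(a)}(x)\to G(\cos^2\frac\pi{2K})/(K\sin\frac\pi K)$ as $x\to\infty$ along either parity. This limit tends to $\sqrt3/\pi$ as $K\to\infty$. Summing over $x$ and then letting $K\to\infty$ completes the proof of (3.5). ∎

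## 9. Conclusions

The profiles studied in [1] are boundary probabilities of critical percolation. Their shapes follow from the formulas of Cardy and Watts, and their non-universal amplitudes from the two products (5.3). The wall acts by cutting strands, which explains why every positive rate gives the same limit.

We have not obtained rates of convergence or the constant term in $\langle h_0\rangle$. The finite-size conjectures of [1] on cluster numbers and local minima are neither used nor addressed here.

## Appendix A. Two product formulas

Let $L=2m+1$. The infinite strand of the doubly infinite strip passes around $(0,1)$ iff this vertex is joined to the opposite side. By [8,9], the probability of this event is
$$\hat p_L=\frac3{4^L}\left[\frac{A(L)}{A_V(L)\,N_8(L+1)}\right]^2,\qquad A(n)=\prod_{j=0}^{n-1}\frac{(3j+1)!}{(n+j)!},$$
$$A_V(L)=\prod_{j=0}^{m-1}\frac{(3j+2)(6j+3)!(2j+1)!}{(4j+2)!(4j+3)!},\qquad N_8(L+1)=\prod_{j=0}^{m}\frac{(3j+1)(6j)!(2j)!}{(4j)!(4j+1)!}.$$
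The bracket equals 1 at $m=0$. It is multiplied by $2(6m+1)/(3m+1)$ in passing from $m-1$ to $m$. This gives the first product in (5.3). Its asymptotic amplitude is $\frac34\,2^{1/3}[\Gamma(4/3)/\Gamma(7/6)]^2=\beta$.

Next, $r_L$ is the probability that the defect of the RPM is at site 1. By reflection, it is also the probability that the defect is at site $L$, which means that the path has no local minimum at height zero.

Normalize the maximal path to have weight 1. By [5], with the determinant evaluation of [18], the total weight of the paths with no minimum below height $m-n$ is
$$S(L,n)=\prod_{j=1}^n\frac{(2\mu+2j+2)_j\,(\mu+2j+\frac32)_{j-1}}{2\,(j)_j\,(\mu+j+\frac32)_{j-1}},\qquad\mu=L-2n-1.$$
Thus $r_L=S(L,m-1)/S(L,m)$ for $m\ge1$, and $r_1=1$. Cancelling factors gives
$$\frac{r_{2m+1}}{r_{2m-1}}=\frac{(2m-1)(3m+2)}{(6m-1)(m+1)}.$$
This is the second product in (5.3). Its asymptotic amplitude is $2^{2/3}\Gamma(5/6)/(\sqrt\pi\,\Gamma(5/3))=3/\Gamma(1/3)$.

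## References

[1] F. C. Alcaraz, P. Pyatov and V. Rittenberg, *Density profiles in the raise and peel model with and without a wall. Physics and combinatorics*, arXiv:0709.4575.

[2] J. de Gier, B. Nienhuis, P. A. Pearce and V. Rittenberg, J. Stat. Phys. **114** (2004) 1.

[3] F. C. Alcaraz, E. Levine and V. Rittenberg, J. Stat. Mech. (2006) P08003.

[4] J. de Gier, *Loops, matchings and alternating-sign matrices*, Discrete Math. **298** (2005) 365.

[5] J. de Gier, P. Pyatov and P. Zinn-Justin, *Punctured plane partitions and the q-deformed Knizhnik–Zamolodchikov and Hirota equations*, arXiv:0712.3584.

[6] J. L. Jacobsen and H. Saleur, Phys. Rev. Lett. **100** (2008) 087205.

[7] F. C. Alcaraz and V. Rittenberg, *Correlation functions in conformal invariant stochastic processes*, arXiv:1508.06968.

[8] Y. Ikhlef and A. Ponsaing, *Finite-size left-passage probability in percolation*, arXiv:1202.5476.

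[9] W. Zhou, *An exact strip observable and the half-plane one-arm probability for critical bond percolation on the square lattice*, arXiv:2609.18421.

[10] OpenAI, *Conformal limits of critical square-lattice random-cluster interfaces*, preprint (5 October 2026), github.com/openai/math.

[11] J. J. H. Simmons, P. Kleban and R. M. Ziff, *Percolation crossing formulas and conformal field theory*, arXiv:0705.1933.

[12] E. K. Sklyanin, J. Phys. A **21** (1988) 2375; P. Zinn-Justin, J. Stat. Mech. (2007) P01007.

[13] G. Grimmett, *Percolation*, 2nd ed., Springer, 1999; D. Reimer, Combin. Probab. Comput. **9** (2000) 27.

[14] G. M. T. Watts, arXiv:cond-mat/9603167; J. Dubédat, arXiv:math/0405074; S. Sheffield and D. B. Wilson, arXiv:1003.3271.

[15] F. Camia and C. M. Newman, Commun. Math. Phys. **268** (2006) 1.

[16] O. Schramm and S. Smirnov, *On the scaling limits of planar percolation*, Ann. Probab. **39** (2011) 1768.

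[17] C. Garban, G. Pete and O. Schramm, arXiv:1008.1378; R. Conijn, arXiv:1502.04387; F. Camia, arXiv:2203.08167.

[18] W. H. Mills, D. P. Robbins and H. Rumsey, Discrete Math. **67** (1987) 43.
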